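\documentclass[a4paper]{jpconf}
\usepackage{amsmath}

\newcommand{\Ncoll}{N$_{\mathrm{coll}}$}
\newcommand{\Npart}{N$_{\mathrm{part}}$}
\newcommand{\Tcent}{T$_{\mathrm{central}}$}
\newcommand{\ET}{E_{\mathrm{T}}}
\newcommand{\mT}{m_{\mathrm{T}}}
\newcommand{\pT}{p_{\mathrm{T}}}

\begin{document}
\title{Bounding the Initial State of Quark Gluon Plasma Using Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Model-to-data comparisons such as CHIMERA find the initial temperature of the Quark Gluon Plasma (QGP) within a chosen family of simulations. We derive an inequality that constrains all boost-invariant models obeying a standard energy condition. It relates the final spectra and the HBT radius $R_{\mathrm{long}}$ to the initial energy profile, the pre-equilibrium flow, and one space-time integral $\Delta$ of the pressure anisotropy. No Equation of State (EoS), gradient expansion or transverse symmetry is assumed. When $\Delta\geq0$, as for every ideal fluid with $P\leq\varepsilon/3$, the final transverse energy is at least a fraction $[(2\tau_0/R)^{1/3}-(1-\lambda)\tau_0/(2R)]/\sqrt3$ of the energy at the starting time $\tau_0$. Here $R\geq\tau_0$ is the initial rms radius, and $\lambda$ is 1 with pre-equilibrium flow and 0 without it. This is a converse to Bjorken's lower bound on the initial energy. The exponent $1/3$ is optimal, and for Gubser flow the full inequality limits the initial temperature to 3.5\% above its true value.
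\end{abstract}

\section{Introduction}

The Quark Gluon Plasma (QGP) made at RHIC and the LHC is studied mainly through the hadrons it leaves behind, so its initial state has to be inferred. The CHIMERA framework \cite{Abelev} did this by comparing a hybrid hydrodynamical model with pion spectra, elliptic flow ($v_2$) and Hanbury Brown-Twiss (HBT) radii on a grid of central temperatures (\Tcent) and viscosities ($\eta/s$). The initial profile followed either participant (\Npart) or binary collision (\Ncoll) scaling, with pre-equilibrium flow on or off. The flow helped $v_2$ and the radii, but the observables had no common $\chi^2$ minimum. A later study \cite{Soltz} found two consistent scenarios, with quite different temperatures. Bayesian analyses \cite{Novak,Bernhard,JETSCAPE} have since made such comparisons far more precise, and a recent one varies 15 parameters \cite{Auvinen}. Their conclusions remain conditional on the family of models simulated.

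Much less is known independently of the model. The matter does work as it expands along the beam, so its initial energy per unit rapidity $E_0$ is at least the final transverse energy $\ET$. This is Bjorken's bound \cite{Bjorken}. The final entropy limits the initial state from the other side (see e.g. \cite{Muller}), but it limits the energy only if that state is in equilibrium with a known EoS. The work itself has been estimated for one-dimensional expansion \cite{GM,DG,GMS}. Stopping that expansion when the time reaches the transverse size $R$ suggests $\ET/E_0\sim(\tau_0/R)^{1/3}$. To our knowledge, no inequality of this kind has been proved with transverse expansion included.

In this work we prove such an inequality, with explicit constants and with explicit dependence on the profile and on the pre-equilibrium flow. It confines the temperature scanned by CHIMERA to a window that holds for a whole class of models at once. No simulations are used.

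\section{Model description}

We consider a boost-invariant stress tensor that is even in the space-time rapidity $\eta_s$. Let $\tau$ be the proper time, $\mathbf{x}$ the transverse position and $r=|\mathbf{x}|$. With $e=T^{\tau\tau}$, $g^i=T^{\tau i}$ and $P_L=\tau^2T^{\eta_s\eta_s}$, energy and momentum conservation read
\begin{equation}\label{cons}
\partial_\tau(\tau e)+\tau\,\partial_ig^i=-P_L,\qquad
\partial_\tau(\tau g^i)+\tau\,\partial_jT^{ij}=0 .
\end{equation}
These need only hold in the sense of distributions, so shocks and conservative switches from fluid to particles are allowed. We take all components to be bounded and integrable over the plane, uniformly on finite intervals of $\tau\geq\tau_0>0$. The energy per unit rapidity $E(\tau)=\tau\int d^2x\,e$ obeys $dE/d\tau=-\int d^2x\,P_L$. We write $E_0=E(\tau_0)$ and $\ET=\lim_{\tau\to\infty}E(\tau)$.

Our one assumption about the matter is that it has a rest frame in which the transverse pressures obey the dominant energy condition. That is, for $a,b\in\{\tau,x,y\}$,
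\begin{equation}\label{frame}
T^{ab}=\varepsilon\,u^au^b+p_1n_1^an_1^b+p_2n_2^an_2^b,\qquad |p_1|,|p_2|\leq\varepsilon ,
\end{equation}
with $u,n_1,n_2$ orthonormal. This implies $|\mathbf{g}|\leq e$. We define
\begin{equation}
p_\perp=\min(p_1,p_2),\qquad P_*=\min(p_\perp,\varepsilon/3).
\end{equation}

The pressure that does longitudinal work also pushes the matter outward. We therefore look for a combination of energy and radial momentum in which the gain compensates the loss. With $\xi=r/\tau$ and a convex function $\Phi(\xi)$, let
\begin{equation}\label{Q}
Q(\tau)=\tau\int d^2x\,\left[A(\xi)\,e+\Phi'(\xi)\,g^r\right],\qquad A=\Phi-\xi\Phi' .
\end{equation}
Functionals of this form come from scattering theory, where they go back to Morawetz \cite{Morawetz} and Graf \cite{Graf}. The new ingredient is a choice of $\Phi$ that balances the longitudinal work. It must solve
\begin{equation}\label{ode}
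\mu(\xi)\,\Phi''+\frac{\Phi'}{\xi}=A,\qquad
\mu(\xi)=\begin{cases}1-\xi^2,&\xi<1,\\ 3(\xi^2-1),&\xi>1.\end{cases}
\end{equation}

For $\xi\leq1$ we take
\begin{equation}\label{inner}
\Phi=\frac{\pi}{4}\,{}_2F_1\!\left(-\tfrac12,-\tfrac12;1;\xi^2\right)=\frac{\pi}{4}\sum_{n\geq0}c_n\xi^{2n},\qquad
c_0=1,\quad c_{n+1}=\frac{(2n-1)^2}{(2n+2)^2}\,c_n .
\end{equation}
At order $\xi^{2n}$, equation (\ref{ode}) reads $(2n+2)^2c_{n+1}-2n(2n-1)c_n=(1-2n)c_n$, which is this recursion. Gauss's summation formula, applied to $\Phi$ and to $\Phi'=(\pi\xi/8)\,{}_2F_1(\frac12,\frac12;2;\xi^2)$, gives $\Phi(1)=1$ and $\Phi'(1)=1/2$.

For $\xi\geq1$, let $D=1-t+t\xi^2$. Let a bar denote the average over $0<t<1$ with density $[t(1-t)]^{-5/6}/B(\frac16,\frac16)$, where $B$ is Euler's beta function. We take $\Phi=\overline{D^{1/2}}$, so that
\begin{equation}\label{outer}
\Phi'=\xi\,\overline{tD^{-1/2}},\qquad
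\Phi''=\overline{t(1-t)D^{-3/2}},\qquad
A=\overline{(1-t)D^{-1/2}} .
\end{equation}
The $t$-derivative of $[t(1-t)]^{1/6}D^{-1/2}$ integrates to zero. This gives $\overline{(1-2t)D^{-1/2}}=3(\xi^2-1)\Phi''$, which is (\ref{ode}). Again $\Phi(1)=1$ and $\Phi'(1)=\overline{t}=1/2$.

The two pieces thus join into an increasing, convex function with a continuous derivative. Since $A'=-\xi\Phi''$, the weight $A$ is positive and decreasing, with $A(0)=\pi/4$ and $A(1)=1/2$. As $\xi\to\infty$,
\begin{equation}\label{limits}
\Phi'\to\frac{B(\frac23,\frac16)}{B(\frac16,\frac16)}=\frac{1}{\sqrt3},\qquad
\xi^{1/3}A\to\frac{B(\frac16,\frac13)}{B(\frac16,\frac16)}=\frac{2^{1/3}}{\sqrt3}\equiv c=0.727\ldots
\end{equation}
The second limit follows on using $t\xi^2$ as the integration variable. The beta functions are reduced with the reflection and duplication formulas.

We now differentiate $Q$. Regard $\Phi$ as a function of the vector $\boldsymbol{\xi}=\mathbf{x}/\tau$, with gradient $\Phi_i$ and Hessian $\Phi_{ij}$. The Hessian has radial eigenvalue $\Phi''$ and azimuthal eigenvalue $\Phi'/\xi$. The weights obey
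\[
\tau\partial_\tau A=\Phi_{ij}\xi^i\xi^j,\qquad
\tau\partial_iA=\tau\partial_\tau\Phi_i=-\Phi_{ij}\xi^j,\qquad
\tau\partial_j\Phi_i=\Phi_{ij}.
\]
The weights are bounded and continuous, and their derivatives are bounded apart from an integrable singularity at $\xi=1$. They can therefore be used as test functions in (\ref{cons}), by smoothing, cutting off at large $r$ and passing to the limit. In orthonormal polar components the result is
\begin{equation}\label{dQ}
\frac{dQ}{d\tau}=\int d^2x\left[\Phi''\left(\xi^2e-2\xi g^r+T^{rr}\right)+\frac{\Phi'}{\xi}\,T^{\phi\phi}-A\,P_L\right].
\end{equation}

For any covector $k$ we have $k^2=(k\cdot u)^2-\sum_i(k\cdot n_i)^2$, so (\ref{frame}) gives both
\begin{align}
T^{ab}k_ak_b&=\varepsilon k^2+\sum_i(\varepsilon+p_i)(k\cdot n_i)^2\ \geq\ \varepsilon k^2,\label{time}\\
T^{ab}k_ak_b&\geq(\varepsilon+p_\perp)(k\cdot u)^2-p_\perp k^2\ \geq\ -p_\perp k^2.\label{space}
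\end{align}
Take $k_a=(\xi,-\hat{\mathbf{r}})$, for which $k^2=\xi^2-1$. Using (\ref{time}) for $\xi>1$ and (\ref{space}) for $\xi<1$, we find $\xi^2e-2\xi g^r+T^{rr}\geq\mu(\xi)P_*$. Taking $k$ to be the unit azimuthal covector in (\ref{space}) gives $T^{\phi\phi}\geq P_*$. By (\ref{ode}), the integrand of (\ref{dQ}) is then at least $A(P_*-P_L)$. Hence, for every $\tau_1>\tau_0$,
\begin{equation}\label{mono}
Q(\tau_1)\ \geq\ Q(\tau_0)+\Delta,\qquad
\Delta=\int_{\tau_0}^{\tau_1}d\tau\int d^2x\;A(r/\tau)\,(P_*-P_L).
\end{equation}

\section{Data Analysis}

To use (\ref{mono}) we must bound $Q(\tau_1)$ from above by observables, and $Q(\tau_0)$ from below by the initial state parameters.

We begin with the final state. For any velocity $\mathbf{v}$, the combination $A+\Phi'v^r$ is the tangent plane of $\Phi$ at $\boldsymbol{\xi}$, evaluated at $\mathbf{v}$. By convexity it is at most $\Phi(|\mathbf{v}|)$. Setting $\mathbf{v}=\mathbf{g}/e$ and using $\Phi(1)=1$ gives
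\begin{equation}\label{QE}
Q(\tau)\leq E(\tau).
\end{equation}

More can be said if the matter consists of free hadrons at $\tau_1$. A hadron with rapidity $y$ contributes $E_h=\mT\cosh(y-\eta_s)=\mT(1+z^2/\tau_1^2)^{1/2}$ to $E$. Here $z$ is its longitudinal position in the frame where $y=0$, which is constant in free flight. The rms value of $z$ at given species and momentum defines $R_{\mathrm{long}}$, and for a Gaussian source it is the fitted HBT radius \cite{Lisa}.

By the tangent plane argument, the hadron contributes at most $E_h\Phi(\pT/E_h)$ to $Q$. The derivative of this expression with respect to $E_h$ is $A(\pT/E_h)\leq\pi/4$, and $E_h-\mT\leq\mT z^2/(2\tau_1^2)$. By boost invariance, sums per unit $\eta_s$ and per unit $y$ agree. Summing over all hadrons in a unit of rapidity, we obtain
\begin{equation}\label{final}
Q(\tau_1)\leq\sum\mT\left[\Phi\!\left(\frac{\pT}{\mT}\right)+\frac{\pi R_{\mathrm{long}}^2}{8\tau_1^2}\right],\qquad \ET=\sum\mT .
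\end{equation}

For the initial state we allow any profile $e(\tau_0,\mathbf{x})$, including a fluctuating one, with flow
\begin{equation}\label{preflow}
\mathbf{g}=-\lambda\,\frac{\tau_0}{2}\,\nabla e,\qquad 0\leq\lambda\leq1 .
\end{equation}
The value $\lambda=1$ is the universal flow of Vredevoogd and Pratt \cite{VP} used in CHIMERA, and $\lambda=0$ turns it off. Let $\langle\cdots\rangle$ denote the average over the plane weighted with $e(\tau_0,\mathbf{x})$. Let $R^2=\langle r^2\rangle$, and suppose that $Y=R/\tau_0\geq1$. Integrating (\ref{Q}) by parts gives
\begin{equation}\label{Q0}
\frac{Q(\tau_0)}{E_0}=(1-\lambda)\langle A\rangle+\lambda\langle W\rangle,\qquad
W=A+\frac12\left(\Phi''+\frac{\Phi'}{\xi}\right).
\end{equation}

For $\xi>1$, equation (\ref{ode}) shows that $Z=A+\Phi'/(2\xi)$ obeys $3\xi Z'+Z=-\frac32\Phi''<0$. So $\xi^{1/3}Z$ decreases to the limit $c$ of (\ref{limits}). Since $W\geq Z$ and $\Phi'\leq1/\sqrt3$,
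\begin{equation}\label{tails}
W\geq c\,\xi^{-1/3},\qquad A\geq c\,\xi^{-1/3}-\frac{1}{2\sqrt3\,\xi}\qquad(\xi>1).
\end{equation}
We now place a linear function of $\xi^2$ below each weight and use $\langle\xi^2\rangle=Y^2$.

For $W$ we use $\ell=c\,Y^{-1/3}(7-\xi^2/Y^2)/6$. It is a tangent to $c\,\xi^{-1/3}$, which is convex in $\xi^2$, so $\ell\leq W$ for $\xi>1$. For $\xi<1$ we have $A\geq1/2$, and $\Phi''+\Phi'/\xi\geq\pi/4$ because all $c_n$ are positive. There $W\geq1/2+\pi/8>7c/6\geq\ell$. Hence $\langle W\rangle\geq c\,Y^{-1/3}$.

For $A$ we use its own tangent in the variable $\xi^2$ at $Y^2$ (from the right if $Y=1$). By (\ref{outer}), $A$ is convex in $\xi^2$ for $\xi\geq1$, so the tangent lies below it there. The slope has magnitude $\Phi''(Y)/2\leq\overline{t(1-t)}/2=1/32$, so for $\xi<1$ the tangent is at most $\frac12+\frac1{32}(1-\xi^2)$. In that range $A=\frac\pi4\sum(1-2n)c_n\xi^{2n}$ is concave in $\xi^2$. It lies above its chord $\frac12+(\frac\pi4-\frac12)(1-\xi^2)$, and so above the tangent. Hence $\langle A\rangle\geq A(Y)$.

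Combining these estimates with (\ref{Q0}) and (\ref{tails}) gives
\begin{equation}\label{F}
Q(\tau_0)\geq F_\lambda E_0,\qquad
F_\lambda=\frac{1}{\sqrt3}\left[\left(\frac{2\tau_0}{R}\right)^{1/3}-(1-\lambda)\frac{\tau_0}{2R}\right].
\end{equation}
The bound with $\lambda=0$ also holds for any outward flow, because $\Phi'\geq0$. In a dilute tail, (\ref{preflow}) may have to be changed by some $\delta\mathbf{g}$ to keep $|\mathbf{g}|\leq e$. This changes $Q(\tau_0)$ by at most $(\tau_0/\sqrt3)\int d^2x\,|\delta\mathbf{g}|$.

To see how much these estimates lose, we compare them with Gubser's exact solution for an ideal fluid with $P=\varepsilon/3$ \cite{Gubser}, for which $\Delta=0$. In suitable units its energy density and radial velocity are
\begin{equation}
\varepsilon=\frac{\tau^{-4/3}}{\{[1+(\tau-r)^2][1+(\tau+r)^2]\}^{4/3}},\qquad v=\frac{2\tau r}{1+\tau^2+r^2},
\end{equation}
and $e=\varepsilon(4\gamma^2-1)/3$ with $\gamma^2=1/(1-v^2)$. As $\tau_0\to0$ we have $\tau_0^{4/3}e\to(1+r^2)^{-8/3}$, and the flow term in (\ref{Q}) vanishes as $\tau_0^{2/3}$. By (\ref{limits}),
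\[
Q(\tau_0)\to2\pi c\int_0^\infty\frac{r^{2/3}\,dr}{(1+r^2)^{8/3}}=\pi c\,B(\tfrac56,\tfrac{11}6).
\]
At late times the energy lies at finite $w=\tau-r$, where $\gamma^2\simeq\tau^2/(1+w^2)$, so
\[
\ET=\frac{2\pi}{3\cdot4^{1/3}}\int_{-\infty}^{\infty}\frac{dw}{(1+w^2)^{7/3}}
=\frac{2\pi}{3\cdot4^{1/3}}\,B(\tfrac12,\tfrac{11}6)=\frac{5\pi}{6}\,B(\tfrac56,\tfrac{11}6).
\]
The last step uses the duplication formula. Therefore
\begin{equation}\label{sharp}
Q(\tau_0)/\ET\to6c/5=0.873 .
\end{equation}
The same solution has $\tau_0^{1/3}E_0\to3\pi/5$ and $R^2\to3/2$, so that $\ET/E_0\simeq1.05\,(\tau_0/R)^{1/3}$.

\section{Results}

Our main result follows from (\ref{mono}) and (\ref{final}). \emph{Every evolution in the class of Section 2 that consists of free hadrons from $\tau_1$ onward satisfies}
\begin{equation}\label{main}
\sum\mT\left[\Phi\!\left(\frac{\pT}{\mT}\right)+\frac{\pi R_{\mathrm{long}}^2}{8\tau_1^2}\right]\ \geq\
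\tau_0\int d^2x\,\left[A\,e+\Phi'g^r\right]_{\tau_0}+\Delta .
\end{equation}
The left side is fixed by identified spectra and HBT radii, and the HBT term vanishes as $\tau_1\to\infty$. The initial profile and flow on the right are arbitrary.

A closed form follows from (\ref{mono}), (\ref{QE}) and (\ref{F}), whether or not the matter decouples. \emph{If the initial flow is (\ref{preflow}), $R\geq\tau_0$, and $\Delta\geq0$ for arbitrarily late $\tau_1$, then}
\begin{equation}\label{window}
E_0\ \leq\ \frac{\ET}{F_\lambda}=\frac{\sqrt3\;\ET}{(2\tau_0/R)^{1/3}-(1-\lambda)\,\tau_0/(2R)} .
\end{equation}
If also $P_L\geq0$, Bjorken's bound $E_0\geq\ET$ closes the window from below.

Neither edge of the window can be moved far. Free streaming with $P_L=0$ attains the lower edge, and Gubser flow shows that the exponent $1/3$ in the upper edge is optimal. By (\ref{sharp}), the underlying bound $\ET\geq Q(\tau_0)$ cannot be strengthened by a factor larger than $5/(6c)=1.146$, which is 3.5\% in temperature. Reducing the profile to its rms radius loses more: the best constant in front of $(\tau_0/R)^{1/3}$ lies between our 0.727 and 1.05.

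The condition $\Delta\geq0$ holds whenever $T^\mu{}_\mu\geq0$ and $P_L$ is the smallest of the three pressures, since then $P_L\leq P_*$. This covers every ideal fluid with $P\leq\varepsilon/3$, including first order transitions and shocks. It covers bulk viscosity of any size that respects (\ref{frame}) and keeps the trace non-negative. It also covers early stages with vanishing or negative $P_L$ and positive $p_\perp$. Navier-Stokes shear viscosity gives $p_i-P_L=2\eta(\theta_L-\theta_i)$, where $\theta_L$ and $\theta_i$ are the principal expansion rates. It therefore has the required sign, for any $\eta/s$, wherever the longitudinal expansion is the fastest.

Late in a viscous evolution or a hadronic cascade, $P_L$ can exceed $P_*$, and we have not proved $\Delta\geq0$ for every such model. Inequality (\ref{main}) still holds, and the cost can be bounded. Suppose that the excess work $\int d\tau\,d^2x\,\max(P_L-P_*,0)$ is at most a fraction $\delta\leq1$ of the total work $E_0-\ET$. Since $A\leq\pi/4$, we have $\Delta\geq-\frac{\pi}{4}\delta\,(E_0-\ET)$, and so
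\begin{equation}\label{robust}
\frac{\ET}{E_0}\geq\frac{F_\lambda-\pi\delta/4}{1-\pi\delta/4}.
\end{equation}

Table \ref{table1} evaluates the window for the four CHIMERA scenarios. It uses round inputs and is an illustration, with no error analysis. We take $\tau_0=1$ fm/c, $\ET=750$ GeV for central Au+Au collisions at $\sqrt{s_{NN}}=200$ GeV \cite{PHENIX}, and $\varepsilon=12\,T^4$, which is close to the lattice value in this range \cite{HotQCD}. The radius $R$ and the area $S_\perp=E_0/[\tau_0e(\tau_0,0)]$ are rounded values for a head-on collision of uniform spheres of radius 6.4 fm. The tail correction $\delta\mathbf{g}$ is neglected. Allowing $\delta=0.05$ in (\ref{robust}) raises each upper temperature by less than 2\%.

\begin{table}[h]
\caption{\label{table1}Allowed central temperatures from $\ET\leq E_0\leq\ET/F_\lambda$, for the inputs given in the text. The last column is the temperature preferred by the pion spectra at $\eta/s=0.08$ in \cite{Soltz}.}
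\begin{center}
\begin{tabular}{llccccc}
\br
scaling & pre-flow & $R$ (fm) & $S_\perp$ (fm$^2$) & $F_\lambda$ & \Tcent\ (MeV) & fit (MeV)\\
\mr
\Npart & off & 4.0 & 86 & 0.386 & 273--347 & 310\\
\Npart & on  & 4.0 & 86 & 0.458 & 273--332 & 300--305\\
\Ncoll & off & 3.7 & 64 & 0.392 & 294--372 & 345\\
\Ncoll & on  & 3.7 & 64 & 0.470 & 294--355 & poor fit\\
\br
\end{tabular}
\end{center}
\end{table}

In each scenario the temperature is fixed to within 9--12\% of the middle of the window, and the fitted values lie inside. For \Npart\ scaling with pre-equilibrium flow, most of the range 320--360 MeV scanned in \cite{Abelev} lies above the limit. Pre-equilibrium flow raises the guaranteed fraction $F_\lambda$ by about a fifth, and the more compact \Ncoll\ profile raises it slightly further. This agrees with the finding of \cite{Abelev,Soltz} that their combination describes the spectra worst, although a trend in a bound does not prove the same trend in $\ET$.

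Unlike the entropy argument, (\ref{window}) also applies before equilibration. For $\tau_0=0.1$ fm/c, $R=4$ fm and any outward flow it gives $E_0\leq4.9\,\ET$. For comparison, the attractor estimate of \cite{GMS} is a factor of two to three.

\section{Summary and outlook}

We have derived an inequality between the initial state of a boost-invariant collision and its final spectra and HBT radii, using only conservation laws and an energy condition. The dynamics enters through a single integral $\Delta$ of the pressure anisotropy. When $\Delta\geq0$, the inequality turns Bjorken's one-sided bound into a finite window, with the optimal dependence on $\tau_0/R$ and an explicit term for pre-equilibrium flow. The constraint on the initial energy, which CHIMERA and its successors obtain within parametrized families, then holds for every EoS and transport model in this class.

The window is wider than the uncertainty of a fit within one model. We have not performed a new fit, constrained $v_2$, or narrowed the published intervals for $\eta/s$. A natural next step is to record $\Delta$ in existing hybrid codes, which would settle its sign for the calibrated models. Conversely, given a calculation of the initial energy, (\ref{main}) is an upper limit on $\Delta$ and hence on the accumulated viscous anisotropy.

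\end{document}
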